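# The supersymmetric correlated electron chain with boundaries that break charge and spin conservation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the open $U_q[Osp(2|2)]$ extended Hubbard chain with a pairing field at one end and a transverse magnetic field at the other. Neither the particle number nor the magnetization is conserved. We construct a second commuting transfer matrix and derive functional relations that close on the two. For a chain of $L$ sites they give a polynomial system with exactly $2^{2L-1}$ solutions. We prove that these solutions yield the whole spectrum, with the correct degeneracies.

## 1 Introduction

Integrable open chains are built from solutions of the reflection equation [1,2]. When these solutions are not diagonal, the reference state of the Bethe ansatz is usually lost. For the XXZ chain this obstacle was overcome by the off-diagonal Bethe ansatz [3] and by separation of variables [4]. The first method has since been applied to the $su(2|2)$ and $D_2^{(2)}$ chains [5,6], and to the Hubbard model with arbitrary boundary magnetic fields [7].

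Less is known about the electron chain associated with the $U_q[Osp(2|2)]$, or $U_q[sl(2|2)^{(2)}]$, $R$-matrix [8,9], which is a lattice version of the double sine-Gordon model [10]. Martins and Guan [11] found two classes of diagonal $K$-matrices and solved the resulting Hamiltonians by the coordinate Bethe ansatz. The algebraic Bethe ansatz followed in [12]. Non-diagonal $K$-matrices were listed by Lima-Santos and Galleas [13], but to our knowledge no spectrum has been obtained for any of them.

Here we treat the case in which one end flips spins and the other creates pairs. Both $U(1)$ symmetries are then broken. The route of [7], which works at a fixed number of electrons, is not available. We nevertheless determine the complete spectrum of the homogeneous chain for every $L\ge2$ and all real values of its two boundary parameters.

The main tool is a second four-dimensional auxiliary space, whose Lax operator is quadratic in the fermions. Several ideas are borrowed. The labels $x^\pm$ and the odd symmetry generators are modelled on the deformed Hubbard chain [14], and the boundary generators on coideal subalgebras [15,16]. Fusion for open chains goes back to [17]. The form of our relations was suggested by the $\mathbf P$-system of the Hubbard model [18].

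Section 2 sets up the $R$- and $K$-matrices, and section 3 derives the Hamiltonian. Section 4 gives the spectral equations and proves their completeness. We conclude in section 5. Three appendices contain the algebraic proofs.

## 2 The $R$-matrices and non-diagonal $K$-matrices

Each site carries fermions $c_\nu^-=c_\nu$ and $c_\nu^+=c_\nu^\dagger$ with spin $\nu=1,2$. We write $\sigma_\nu=2n_\nu-1$, and the supertrace weights the state $|n_1n_2\rangle$ by $(-1)^{n_1+n_2}$. Throughout,
$$u(z)=z+z^{-1},\qquad v(z)=z-z^{-1},\qquad q=e^{i\gamma},\qquad \delta=v(q).$$
Identities are derived for generic complex parameters and extended by continuity.

A *label* $A$ is a pair $(x^+,x^-)$ with $p=x^+/x^-=\pm q^2$, together with square roots $\lambda_\nu$ of
$$m_1=x^+-x^-,\qquad m_2=1/x^--1/x^+ .$$
We set $x=\lambda_1/\lambda_2$, so that $x^2=x^+x^-$, and $s=x^++x^-$. The reflected label $\bar A=(1/x^-,1/x^+)$ is obtained by $\lambda_1\leftrightarrow\lambda_2$. The crossed label $A^*=(-x^+,-x^-)$ is obtained by $\lambda_\nu\to-i\lambda_\nu$.

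For two sites with labels $A$ and $C$, let $M_\nu=m_{\nu A}+m_{\nu C}$ and
$$\epsilon=p_A/p_C,\qquad a=x_C^+-x_A^-,\qquad b=x_C^--x_A^+,$$
$$\chi^\pm_\nu=\frac{\lambda_{\nu A}c^\pm_{\nu A}+\lambda_{\nu C}c^\pm_{\nu C}}{\sqrt{M_\nu}},\qquad \psi^\pm_\nu=\frac{\lambda_{\nu C}c^\pm_{\nu A}-\lambda_{\nu A}c^\pm_{\nu C}}{\sqrt{M_\nu}} .$$
The $R$-matrix acts only on the modes $\psi_\nu$. On their occupations $(0,0),(1,0),(0,1),(1,1)$ it takes the values
$$R_{AC}=1,\quad b/a,\quad \epsilon b/a,\quad \epsilon. \tag{1}$$
Thus $R_{AC}R_{CA}=1$, and $R_{AA}$ is the graded permutation $P$. In terms of
$$\Sigma_\nu=M_\nu(2\psi_\nu^+\psi_\nu^--1)=m_{\nu C}\sigma_{\nu A}+m_{\nu A}\sigma_{\nu C}-2\lambda_{\nu A}\lambda_{\nu C}(c^\dagger_{\nu A}c_{\nu C}+c^\dagger_{\nu C}c_{\nu A}),$$
its polynomial forms are
$$\begin{aligned}\mathcal L_{AC}&=2aM_2R_{AC}=g_0+\Sigma_1\Sigma_2,& g_0&=v(p_A)\,v(s_C/s_A)&&(\epsilon=1),\\ \mathcal L_{AC}&=-2aR_{AC}=\Sigma_1+k_0\Sigma_2,& k_0&=s_As_C/v(p_A)&&(\epsilon=-1).\end{aligned}\tag{2}$$
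The first line generates the chain of [11], as we shall see. The second is the additional Lax operator. Appendix A proves the Yang-Baxter equation for any three labels.

The reflection matrix is
$$K(x,\eta)=\Big(\eta x-\frac1x\Big)|00\rangle\langle00|+\Big(\frac\eta x-x\Big)|11\rangle\langle11|+(\eta-1)\frac{1-\sigma_1\sigma_2}{2}+v(x)\,(c_1^\dagger c_2+\eta\, c_2^\dagger c_1). \tag{3}$$
It satisfies $K(x)K(1/x)=d_\eta$, where $d_\eta=(\eta-1)^2-\eta\,v(x)^2$. It has the block form of the solution $\mathcal N_4$ of [13], and we claim no novelty for it. What we need is that it extends to both signs of $p$. Let $\mathcal C$ exchange $c_2\leftrightarrow c_2^\dagger$, and define
$$K_A=K(x_A,\eta_A),\qquad K_A^+=\mathcal C\,K(1/x_A,\eta'_A)\,\mathcal C^{-1},\qquad (\eta_A,\eta_A')=\frac{p_A}{q^{2}}\,(\eta,\eta').$$
Appendix A shows that $K_A$ and $(K_A^+)^{-1}$ both obey
$$K_BR_{B\bar A}K_AR_{AB}=R_{\bar B\bar A}K_AR_{A\bar B}K_B. \tag{4}$$

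Site $j$ of the chain has $x^\pm=\theta_jq^{\pm1}$ and $x=\theta_j$. The double-row transfer matrix is
$$t_A={\rm str}_A\big[K_A^+\,T_{\bar A}^{-1}K_AT_A\big],\qquad T_A=R_{AL}\cdots R_{A1}.$$
Appendix B gives, for any operator $X$ on the site $A$,
$${\rm str}_A(R_{AC}^{-1}XR_{AC})=c_{AC}\,{\rm str}\,X,\qquad c_{AC}=e^2\,\frac{(x_C^++x_A^-)(x_C^-+x_A^+)}{ab}. \tag{5}$$
Here $e=(m_{1C}-m_{1A})/M_1$ for $\epsilon=1$, and $e=1$ for $\epsilon=-1$. Sklyanin's argument [2] then yields
$$c_{A\bar B}\,t_At_B={\rm str}_{AB}\big[K^+_{AB}\,(T_{\bar B}T_{\bar A})^{-1}K_{AB}\,T_AT_B\big], \tag{6}$$
with $K_{AB}=K_AR_{A\bar B}K_B$ and $K^+_{AB}=K_B^+R_{A\bar B}^{-1}K_A^+$. By (4), conjugation with $R_{AB}$ exchanges $A$ and $B$ on the right-hand side. Since $c_{A\bar B}=c_{B\bar A}$, all the $t_A$ commute.

## 3 The open boundary Hamiltonian

For $A=(\alpha,\beta)$ we introduce
$$F(\beta)=\prod_{j=1}^L\big[v(\beta)-v(q\theta_j)\big]\big[v(\beta)+v(\theta_j/q)\big],\qquad \Omega(\beta)=\frac{F(\beta)-F(-\beta)}{v(\beta)},$$
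$$\Theta(\alpha,\beta)=\frac{F(\beta)\,t_A}{v(x_A)\,u(\alpha)}.$$
The function $\Omega$ is an even polynomial in $v(\beta)$ of degree $2L-2$. Put $U=u(X)$, $V=v(X)$ and $\phi(U)=\prod_j[u(\theta_j)-U]$. Appendix B establishes three facts.

First, $\Theta$ does not depend on the choice of square roots, and
$$\Theta(qX,X/q)=\Lambda(V),\qquad \Theta(qX,-X/q)=\phi(U)\,Y(U), \tag{7}$$
where $\Lambda$ and $Y$ are operator polynomials of degrees at most $2L-1$ and $L-1$.

Second, their constant terms are scalars:
$$\Lambda(0)=\tfrac12(\eta-1)(\eta'-1)\,\Omega(q),\qquad \phi(0)Y(0)=\tfrac12(\eta+1)(\eta'+1)\,\Omega(iq). \tag{8}$$

Third, at the inhomogeneities
$$\Lambda\big(v(\theta_j)\big)=\frac{F(\theta_j/q)\,Z_j}{u(\theta_j)\,v(\theta_j/q)},\qquad \Lambda\big(-v(\theta_j)\big)=-\frac{F(-q\theta_j)\,d_\eta d_{\eta'}\,Z_j^{-1}}{u(\theta_j)\,v(q\theta_j)}, \tag{9}$$
$$Z_j=R_{j,j-1}\cdots R_{j1}\,K_j^+\,R_{1\bar j}\cdots R_{L\bar j}\,K_j\,R_{jL}\cdots R_{j,j+1}.$$
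The factor $R_{j\bar j}$ is omitted from $Z_j$.

To extract the Hamiltonian, take $\theta_1=e^\tau$ and all other $\theta_j=1$. Then (9) reads
$$\Lambda(v(\theta_1))=-2\delta\,[v(\theta_1/q)-\delta]^{2L-2}Z_1 .$$
By (8), $\Lambda(0)$ is even in $\tau$, so the first order in $\tau$ determines $\Lambda'(0)$ for the homogeneous chain. From (1),
$$PR_{12}=1+\frac{i\tau}2\big[\cot\gamma\,(P-1)+J_{1,1}-J_{2,1}\big]+O(\tau^2),\qquad J_{\nu,j}=i\big(c^\dagger_{\nu,j}c_{\nu,j+1}-c^\dagger_{\nu,j+1}c_{\nu,j}\big).$$
We parametrize the boundaries by
$$\eta=\frac{\mu+i\sin\gamma}{\mu-i\sin\gamma},\qquad \eta'=\frac{B-i\sin\gamma}{B+i\sin\gamma}.$$
After a constant phase rotation of $c_1$ and $c_2$, the operator $-2i\sin\gamma\,\Lambda'(0)/\Lambda(0)$ becomes
$$\begin{aligned}H={}&\sum_{j=1}^{L-1}\big[\cos\gamma\,P_{j,j+1}+\sin\gamma\,(J_{1,j}-J_{2,j})\big]\\&+B\,(n_{1,1}-n_{2,1})+g\,(c^\dagger_{1,1}c^\dagger_{2,1}+{\rm h.c.})\\&+\mu\,(n_{1,L}+n_{2,L}-1)+h\,(c^\dagger_{1,L}c_{2,L}+{\rm h.c.}),\end{aligned}\tag{10}$$
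where $g^2=B^2+\sin^2\gamma$ and $h^2=\mu^2+\sin^2\gamma$. It is Hermitian for real $\gamma,\mu,B$.

This is the chain of [11] in another gauge. Let $N_\nu$ be the total number of electrons with spin $\nu$, and conjugate $H$ by
$$i^{\sum_jn_{1,j}n_{2,j}}\exp\Big[\frac{i\gamma}4\sum_{j<k}(\sigma_{1,j}\sigma_{2,k}-\sigma_{2,j}\sigma_{1,k})+\frac{i\gamma}2(N_1-N_2)(N_1+N_2-L)\Big].$$
The boundary terms change only by a constant phase in the pair amplitude. Pair hopping and spin exchange are unchanged.

For the other spin in the states $(0,0),(1,1),(1,0),(0,1)$ on the bond, the amplitudes of $c^\dagger_{1,j}c_{1,j+1}$ change as
$$(q,\,-q^{-1},\,i\sin\gamma,\,i\sin\gamma)\ \longrightarrow\ (1,\,-1,\,-\sin\gamma,\,\sin\gamma).$$
For spin 2 one replaces $\gamma$ by $-\gamma$. The result is the bulk Hamiltonian (17) of [11], up to a constant and to its term $i\sin\gamma\,(n_j-n_{j+1})$, which sums to a boundary potential.

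## 4 Functional relations and the complete spectrum

We collect the two transfer matrices in
$$\mathcal M(X)=\begin{pmatrix}U\Lambda(V)&V\phi(U)Y(U)\\ V\phi(-U)Y(-U)&U\Lambda(-V)\end{pmatrix}.$$
The key identity, proved by fusion in appendix C, is
$$\mathcal M(q\omega)\,\mathcal M(\omega/q)=0\qquad\text{whenever }\Omega(\omega)=0. \tag{11}$$

It implies that every joint eigenvalue of $\Lambda$ and $Y$ satisfies
$$\det\mathcal M(X)=d_\eta\,d_{\eta'}\,\Omega(qX)\,\Omega(X/q), \tag{12}$$
with $d_\eta=(\eta-1)^2-\eta V^2$. Indeed, both sides are polynomials in $V^2$ of degree at most $2L$. By (8) they agree at $V=0$ and at $U=0$. By (9) they agree at the $L$ points $X=\theta_j$, where $\phi(U)$ and $F(qX)$ and $F(-X/q)$ vanish. Finally, for each of the $L-1$ zeros of $\Omega$ in the variable $v^2$, one of the two matrices in (11) is singular, and the right-hand side vanishes there too. For generic parameters these are $2L+1$ distinct points, which proves (12).

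We now set $\theta_j=1$. Then $\phi(U)=(2-U)^L$ and $F(\beta)=[v(\beta)-\delta]^{2L}$. The zeros of $\Omega$ are $\pm\omega_n^{\pm1}$, where $\omega_n>1$ and
$$\omega_n-\omega_n^{-1}=2\sin\gamma\,\cot\frac{\pi n}{2L},\qquad n=1,\dots,L-1 .$$
We divide $\Lambda$ and $Y$ by $\Lambda(0)$ and write $\Lambda=\sum_k\Lambda_kV^k$, $Y=\sum_kY_kU^k$. Equation (8) and the coefficient of $V^2$ in (12) become
$$\Lambda_0=1,\qquad Y_0=\frac{\mu B\,[(1+\sin2\gamma)^L-(1-\sin2\gamma)^L]}{\sin\gamma\cos\gamma\,(8\sin^2\gamma)^L}, \tag{13}$$
$$4\sin^2\gamma\,(2\Lambda_2-\Lambda_1^2)=g^2+h^2+\Big(\frac L2-1\Big)(1+\sin^2\gamma). \tag{14}$$
Both matrices in (11) are singular and their product vanishes. Hence there are points $(\rho_n:\rho_n')$ of the projective line such that
$$\mathcal M(q\omega_n)\begin{pmatrix}\rho_n\\ \rho_n'\end{pmatrix}=0,\qquad (\rho_n',\,-\rho_n)\,\mathcal M(\omega_n/q)=0,\qquad n=1,\dots,L-1. \tag{15}$$
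These relations take the place of the Bethe equations. They are linear in $\Lambda$ and $Y$, and the boundary fields enter only through (13) and (14).

**Theorem.** *Let $L\ge2$ and $0<\gamma<\pi$ with $\gamma\ne\pi/2$, and let $\mu$ and $B$ be real. The system (13)–(15), with $\deg\Lambda\le2L-1$ and $\deg Y\le L-1$, has exactly $2^{2L-1}$ solutions, counted with multiplicity. In each of the two sectors of fermion parity, these solutions are the joint eigenvalues of $\Lambda$ and $Y$, with the same multiplicities. In particular, the spectrum of (10) in each sector is the list*
$$E=-2i\sin\gamma\,\Lambda_1 . \tag{16}$$

The excluded value $\gamma=\pi/2$ is the free-fermion point. We have already shown that every eigenvalue solves the system. The converse takes three steps.

**Counting the solutions.** We make the system homogeneous by treating $\Lambda_0$ as a coordinate, with $Y_0$ proportional to it. The unknowns lie in $\mathbb P^{3L-2}\times(\mathbb P^1)^{L-1}$. There are $4(L-1)$ bilinear equations and one quadric. If the solution set is finite, Bézout's theorem for a product of projective spaces gives $2\cdot4^{L-1}$ solutions.

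The $2L-2$ values of $V^2$ at $X=q^{\pm1}\omega_n$ are distinct, and by (15) they are zeros of $\det\mathcal M$. So $\det\mathcal M$ equals $\Omega(qX)\Omega(X/q)$ times a quadratic in $V^2$. Equations (13) and (14) fix this quadratic to be $\Lambda_0^2$ times its normalized value in (12).

Suppose $\Lambda_0=0$. Then $\det\mathcal M\equiv0$, and both $\mathcal A(X)=U\Lambda(V)$ and $\mathcal B(X)=V\phi(U)Y(U)$ are nonzero, with
$$\mathcal A(X)\mathcal A(-X)=\mathcal B(X)\mathcal B(-X).$$
Therefore $\mathcal A/\mathcal B=f(X)/f(-X)$ for a Laurent polynomial $f$ coprime to $f(-X)$. The symmetries $\mathcal A(-1/X)=-\mathcal A(X)$ and $\mathcal B(1/X)=-\mathcal B(X)$ show that $f(-1/X)$ also divides both $\mathcal A$ and $\mathcal B$. The remaining common factor is even in $X$ and changes sign under $X\to1/X$. Thus
$$\mathcal M(X)=UV\,r(V^2)\begin{pmatrix}f(-1/X)\\-f(1/X)\end{pmatrix}\big(f(X),\,f(-X)\big)$$
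for some polynomial $r$.

Let $k=\deg r$, let $d$ be the number of nonzero roots of $f$, and let $l$ be the order of $f$ at $X=-1$. The degree of $\Lambda$, and the zero of $\phi$ at $X=1$, give
$$d+2k\le2L-2,\qquad l+k\ge L. \tag{17}$$
The product $G=f(q\beta)f(-q/\beta)$ is a polynomial of degree $d$ in $v=v(\beta)$. For each $n$, equation (15) requires either that $r$ vanish at one of the points $X=q^{\pm1}\omega_n$, or that $G(v)=G(-v)$ at $\beta=\omega_n$.

The odd polynomial $G(v)-G(-v)$ therefore has at least $2(L-1-k)+1>d$ zeros, and it vanishes identically:
$$f(q\beta)f(-q/\beta)=f(-q\beta)f(q/\beta).$$
By (17) we have $l\ge1$, so $f(1)\neq0$. At $\beta=-1/q$ the last identity then forces a zero of $f$ of order at least $l$ at $-q^2$. Hence $d\ge2l\ge2L-2k$, which contradicts (17).

So $\Lambda_0\neq0$ on the solution set. Its projection to $\mathbb P^{3L-2}$ is a closed subvariety of an affine chart, and is therefore finite. The zeros of (12) at $X=q\omega_n$ are simple, because those of $d_\eta d_{\eta'}$ lie on $|X|=1$. Thus $\mathcal M(q\omega_n)\neq0$, and $(\rho_n:\rho'_n)$ is unique. This proves finiteness and the count $2^{2L-1}$.

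The same count holds for the corresponding system at all nearby complex values of $q,\eta,\eta',\theta_j$, since finiteness is an open condition in a projective family.

**Simplicity for generic parameters.** At $q=1$ and generic $\theta_j$, every $R$-matrix in $Z_j$ is the identity. Then $Z_j=K_j^+K_j$ acts on site $j$ alone. On the even states of this site, and also on the odd ones, its eigenvalues solve
$$z^2-(\eta-1)(\eta'-1)\,u(\theta_j)\,z+d_\eta d_{\eta'}=0. \tag{18}$$
The discriminant is $v^2[(\eta+1)^2(\eta'+1)^2-16\eta\eta'-4\eta\eta'v^2]$ with $v=v(\theta_j)$. For generic $\eta,\eta'$ it has simple zeros, so the curve (18) is irreducible.

A choice of roots $z_1,\dots,z_L$ selects a joint eigenspace $(\mathbb C^{1|1})^{\otimes L}$. Its splitting at first order in $\gamma$ is governed by the projections of the operators $\partial_\gamma Z_j$ onto it. Take $\theta_j=\theta e^{\varepsilon\tau_j}$ with $\varepsilon\to0$, and take all $z_j$ on the same branch. By (1), the leading terms of these projections are proportional to
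$$\sum_{k\ne j}\frac{1-P_{jk}}{\tau_j-\tau_k}.$$
For $\tau_1\ll\tau_2\ll\cdots$ they reduce, after rescaling and shifts, to the Jucys-Murphy elements $\sum_{k<j}P_{jk}$.

As a module over the symmetric group, $(\mathbb C^{1|1})^{\otimes L}$ contains each hook representation twice, once in each parity [19]. The Jucys-Murphy elements separate the standard tableaux [20]. So the first-order splitting is complete in each parity sector.

Complete splitting is an open algebraic condition on the product of the $L$ irreducible curves (18). It therefore holds for generic $\theta_j$ and all $2^L$ choices of roots. By (9), $\Lambda$ has $2^{2L-1}$ distinct eigenvalues in each parity sector for generic parameters.

**The homogeneous limit.** For generic parameters near the physical ones, we have found $2^{2L-1}$ distinct solutions of a system that has $2^{2L-1}$ in total. Solutions and joint eigenvalues therefore coincide there. Both lists, taken with multiplicities, depend continuously on the parameters, so they also coincide at the physical point. This proves the theorem.

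As an illustration, take $L=2$ and $\mu=B=0$. Put $y=\sin\gamma$, $y'=\sqrt{1+y^2}$ and $V_\pm=2y(\cos\gamma\pm iy')$. Four solutions have $Y=0$. They are
$$\Lambda=(1\pm iV/2)(1-V/V_+)(1+V/V_-)$$
and their images under $V\to-V$, with energies $\pm y'\pm y$. The other four are
$$\Lambda_1=\pm\frac i{2y},\qquad \Lambda_2=\frac{2y^2-1}{8y^2},\qquad \Lambda_3=\frac{\Lambda_1}8,\qquad Y=\pm\frac{\cos\gamma}{16y^2}\,U,$$
with energies $\pm1$, each twice. The mean square of the eight energies is $1+y^2$, which equals ${\rm tr}\,H^2/16$ as it should.

## 5 Conclusions

We have obtained the full spectrum of the $U_q[Osp(2|2)]$ electron chain for boundaries that conserve neither charge nor spin. The solutions in [11,12] required both conservation laws, and they did not address completeness. Our equations need no reference state and are written directly for the homogeneous chain.

Some questions remain open. We have not constructed the eigenvectors or studied the limit $L\to\infty$. The latter would allow a comparison with the boundary double sine-Gordon model used for quantum wires [21]. We have also left aside the chains with the same kind of non-diagonal field at both ends. These keep one $U(1)$ symmetry, and the fusion of appendix C should adapt to them.

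## Appendix A: Yang-Baxter and reflection equations

For an ordered list of sites, let $\kappa_{\nu j}=p_j^{\sigma_{\nu j}}$ and $\kappa_\nu=\prod_j\kappa_{\nu j}$. We use the generators
$$Q_\nu^\pm=\sum_j\lambda_{\nu j}c^\pm_{\nu j},$$
$$S_1^\pm=\sum_j\Big(\prod_{i<j}\kappa_{2i}^{\pm1}\Big)\frac{\kappa_{2j}^{\pm1}-1}{\lambda_{1j}}\,c^\pm_{1j},\qquad S_2^\pm=\sum_j\Big(\prod_{i>j}\kappa_{1i}^{\pm1}\Big)\frac{\kappa_{1j}^{\pm1}-1}{\lambda_{2j}}\,c^\pm_{2j}.$$
Three symmetries follow from (1).

- The particle-hole map on both spins sends $R\to\epsilon R$ and exchanges the superscripts $\pm$ of the generators.
- The spin exchange $W$ gives $WR_{AC}W=R_{\bar C\bar A}$ and exchanges $S_1$ with $S_2$.
- The map $\mathcal C$ turns $R$ into a multiple of the $R$-matrix with $x^+\leftrightarrow x^-$ in both labels.

**Intertwining.** We claim that $R_{AC}$ carries the generators for the order $(A,C)$ into those for $(C,A)$. This is clear for $Q_\nu^\pm$. By the first two symmetries it suffices to treat
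$$S_1^+=M_1^{-1/2}\big[\chi_1^+(\kappa_2-1)+\lambda_{1A}\lambda_{1C}\,\psi_1^+D\big],\qquad D=\frac{\kappa_{2A}-1}{m_{1A}}-\kappa_{2A}\frac{\kappa_{2C}-1}{m_{1C}}. \tag{A.1}$$
For the opposite order, $D$ is replaced by $D'=\kappa_{2C}(\kappa_{2A}-1)/m_{1A}-(\kappa_{2C}-1)/m_{1C}$.

For $N_2=0$ one finds $D:D'=a:b$, and for $N_2=2$ one finds $D:D'=b:a$. Both agree with (1). For $N_2=1$, put $e^\pm=x_A^\pm+x_C^\pm$. In the basis given by the position of the particle,
$$D=\frac{{\rm diag}(\epsilon e^+,-e^-)}{x_A^+x_C^-},\qquad D'=\frac{{\rm diag}(\epsilon e^-,-e^+)}{x_A^+x_C^-}. \tag{A.2}$$
If $\pi$ projects onto $\chi_2$, the condition to be checked is
$$[a+(\epsilon b-a)\pi]\,D=D'\,[b-\epsilon(\epsilon b-a)\pi].$$
Its off-diagonal entries hold identically. The diagonal ones follow from $\pi_{AA}=1-\pi_{CC}=\epsilon s_C/(s_A+\epsilon s_C)$ and
$$ae^+-be^-=M_1s_C,\qquad ae^--be^+=M_1s_A,\qquad (a-\epsilon b)(\epsilon e^++e^-)=M_1(s_A+\epsilon s_C).$$

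**The Yang-Baxter equation.** Each $R$ is a symmetric matrix, so $\Delta=R_{12}R_{13}R_{23}-R_{23}R_{13}R_{12}$ is antisymmetric. It intertwines the generators and annihilates the vacuum. Since it commutes with $Q_\nu^\pm$, it acts only on the two modes of each spin orthogonal to them. The sectors of that Fock space have dimension 1, 2 or 4. An antisymmetric matrix of rank at most one is zero, so it suffices to find a kernel of codimension one in each sector.

In the two-dimensional sectors the kernel is provided by $S_\nu^+|0\rangle$ and by particle-hole symmetry. In the four-dimensional sector, $\Delta$ annihilates the projections $w_j\otimes e_j$ of the three vectors $S_1^+c^\dagger_{2j}|0\rangle$. The $e_j$ obey a single linear relation, which involves all three of them. The three tensors are therefore independent unless $w_1$ and $w_2$ are parallel. In the basis $\lambda_{1i}c_{1i}^\dagger$, modulo $(1,1,1)$,
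$$w_1=\Big(\frac1{x_1^-},-\frac{p_1}{x_2^+},-\frac{p_1}{p_2x_3^+}\Big),\qquad w_2=\Big(-\frac1{x_1^+},\frac1{p_1x_2^-},-\frac{p_2}{p_1x_3^+}\Big).$$
The determinant of $w_1$, $w_2$ and $(1,1,1)$ has a nonzero term in $1/(x_1x_3)$. Hence $\Delta=0$.

**The reflection equation.** Let $\xi=\eta q^2$, so that $\eta_A=\xi/p_A$. The boundary generators are
$$G^\pm=Q_1^\pm+Q_2^\pm,\qquad \tilde G^+=S_1^++\xi S_2^+\kappa_2,\qquad \tilde G^-=S_1^-+q^4\xi^{-1}S_2^-\kappa_2^{-1}.$$
On one site, $\tilde G^\pm$ is a function of $n_1+n_2$ times $c_1^\pm/\lambda_1+\eta_A^{\pm1}c_2^\pm/\lambda_2$.

Divided by its vacuum element, (3) is the second quantization of its one-particle block. This block maps $(x,1)$ to $(1,x)$ and $(1,\eta x)$ to $(x,\eta)$. Its inverse transpose does the same with $\eta\to1/\eta$. Thus $K_A$ carries the boundary generators of $A$ into those of $\bar A$. This remains true when $A$ is the last site of a list, because that site enters only through its own generators and through $\kappa_1\kappa_2$. So both sides of (4) are intertwiners, and they agree on the vacuum.

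Let $\Delta$ now be their difference in the one-particle sector. Since $WK^TW=K$, the matrix $W\Delta$ is antisymmetric. It annihilates $G^+|0\rangle$ and $\tilde G^+|0\rangle$, so it vanishes as soon as $\langle0|c_{2B}\,\Delta\,c_{1A}^\dagger|0\rangle=0$. With $(\alpha,\beta)=(x^+,x^-)$ and denominators cleared, this condition reads
$$\begin{aligned}&(\beta_B-\beta_A)\big[(\xi\beta_A-\alpha_A)(\alpha_B\beta_B-1)+(\xi\beta_B-\alpha_B)(\alpha_A\beta_A-1)\big]\\&\quad+(1-\alpha_A\beta_B)(\alpha_B\beta_B-1)(\xi\beta_A^2-1)=(1-\alpha_B\beta_A)(\alpha_A\beta_A-1)(\xi\beta_B^2-1).\end{aligned}$$
It holds identically, separately at orders $\xi^0$ and $\xi^1$.

The particle-hole map sends $K(x,\eta)$ to $-\eta K(x,1/\eta)$, which settles the sectors with three and four particles. The two-particle sector is spanned by images under $G^\pm$, because $\{G^+,G^-\}$ is a nonzero scalar. This proves (4) for $K$.

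The third symmetry gives (4) for $(K^+)^{-1}$. Its boundary generators have the form $Q_1^\pm+Q_2^\mp$ and $S_1^\pm+{\rm const}\cdot S_2^\mp\kappa_2^{\pm1}$.

## Appendix B: Crossing and special values

Let $\vartheta$ be the graded anti-automorphism of the auxiliary site defined by $\vartheta(c_\nu^\pm)=ic_\nu^\pm$. It preserves the supertrace, and it sends $\Sigma_\nu$ for $A$ to $-\Sigma_\nu$ for $A^*$. From (2) and (3),
$$\vartheta(\mathcal L_{AC})=\epsilon\mathcal L_{CA^*},\qquad \vartheta(\mathcal L_{CA})=\epsilon\mathcal L_{A^*C},\qquad \vartheta(K(x))=K(1/x). \tag{B.1}$$
The last relation also holds for $K^+$. Consequently
$${\rm str}_A(\mathcal L_{CA}X\mathcal L_{AC})=\mathcal L_{A^*C}\mathcal L_{CA^*}\,{\rm str}X,$$
where the prefactor is a scalar. This is (5).

**Partial traces of $K$.** Let the sites $0$ and $1$ carry $A=(\alpha,\beta)$ and $\bar A$. Then
$$PR_{01}=\frac{(a+b)P+(a-b)\mathcal O}{2a},$$
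where $\mathcal O$ rotates the two sites into each other by the angle $\varphi$ for spin 1 and $-\varphi$ for spin 2. Here $\cos\varphi=2/u(x)$ and $\sin\varphi=v(x)/u(x)$. For spin 1, the map $X\mapsto{\rm str}_0(X_0\mathcal O)$ acts as
$$1\mapsto-(1-\cos\varphi)\sigma,\qquad \sigma\mapsto-(1+\cos\varphi),\qquad c^\pm\mapsto\pm\sin\varphi\,c^\pm .$$
It therefore multiplies $K$ by $\sin^2\varphi$ and $K^+$ by $-\sin^2\varphi$. The trace over site 1 behaves in the same way. Using ${\rm str}_0(X_0P)=X_1$, we obtain
$${\rm str}_1(PR_{01}K_1)=w\,K_0,\qquad {\rm str}_0(K_0^+PR_{01})=w^+K_1^+, \tag{B.2}$$
$$w=\frac{v(x)\,u(\beta)}{u(x)\,v(\beta)},\qquad w^+=\frac{v(x)\,u(\alpha)}{u(x)\,v(\beta)}.$$

If $A$ is the label of site $j$, then $R_{Aj}=P$. Moving $P$ with the Yang-Baxter equation and using (B.2) gives $t_A=w^+Z_j$. If $\bar A$ is the label of site $j$, the same steps give $t_A=w^+d_\eta d_{\eta'}Z_j^{-1}$. These are the relations (9).

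**Polynomial structure.** Changing the signs of both square roots leaves $t_A$ unchanged. Changing the sign of $\lambda_2$ alone sends $x\to-x$, and
$$(-1)^{n_1}K(-x)(-1)^{n_2}=-K(x),\qquad (-1)^{n_2}K^+(-x)(-1)^{n_1}=K^+(x).$$
So $t_A$ changes sign, and $\Theta$ depends only on $(\alpha,\beta)$.

Let $\mathbf t_A$ be $t_A$ with each $R_{Aj}$ replaced by $\mathcal L_{Aj}$ and each $R_{j\bar A}$ by $\mathcal L_{j\bar A}$. The factors in (2) give
$$F(\beta)\,t_A=\frac{\mathbf t_A}{(4\delta^2)^L}\quad(p_A=q^2),\qquad F(\beta)\,t_A=\frac{\phi(U)\,\mathbf t_A}{\prod_j4\theta_j}\quad(p_A=-q^2).$$
In these two cases $\mathbf t_A$ is a Laurent polynomial in $x$ of degree at most $2L+2$ and $L+2$, respectively.

Its top coefficient vanishes. For $x\to\infty$ all Lax operators become diagonal, the leading term of $K$ exchanges $|10\rangle\leftrightarrow|01\rangle$, and that of $K^+$ exchanges $|00\rangle\leftrightarrow|11\rangle$. Their product has no diagonal elements. Moreover, $\mathbf t_A$ vanishes at $x=\pm1$ because ${\rm str}\,1=0$.

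Now insert the first relation (B.2) in $t_A$, use $T_{\bar A}^{-1}R_{A\bar A}T_A=T_AR_{A\bar A}T_{\bar A}^{-1}$, and apply the second relation. This gives
$$t_A=\frac{w^+}{w}\,{\rm str}_A\big[T_AK^+_AT_{\bar A}^{-1}K_A\big].$$
Applying (B.1) under the supertrace, we find $u(\beta)\,\mathbf t_A=u(\alpha)\,\mathbf t_{\bar A^*}$. For $q^4\neq1$, the factor $u(\alpha)$ is coprime to $u(\beta)$ and to $v(x)$. Hence $v(x)u(\alpha)$ divides $\mathbf t_A$, and $\Theta(\alpha,\beta)=\Theta(-1/\beta,-1/\alpha)$. This proves (7), including the degrees.

**The point $x=1$.** Let $\partial=x\,d/dx$. Each $\Sigma_\nu^2$ is a scalar, and the supertrace of $\Sigma_\nu$ over its own auxiliary mode is $-2m_{\nu j}$. It follows that ${\rm str}_A(\mathcal L_{jA}\,\partial\mathcal L_{Aj})$ equals $4\delta^2\partial g_0$ for $\epsilon=1$, and $4\delta^2k_0$ for $\epsilon=-1$. In both cases this amounts to
$${\rm str}_A(R_{Aj}^{-1}\partial R_{Aj})=-\frac{\alpha+\beta}{2(\alpha-\beta)}\,(1-c_{Aj}).$$
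At $x=1$ the derivatives of $K$ and $K^+$ have zero supertrace, so by (5) they do not contribute to $\partial t_A$. The sum over sites telescopes:
$$\partial t_A=2(\eta_A-1)(\eta_A'-1)\,{\rm str}_A(T_A^{-1}\partial T_A)=-(\eta_A-1)(\eta'_A-1)\,\frac{u(\alpha)}{v(\alpha)}\Big(1-\prod_jc_{Aj}\Big).$$
For $\alpha\beta=1$, equation (5) gives $\prod_jc_{Aj}=F(-\beta)/F(\beta)$. Thus $\Theta=\frac12(\eta_A-1)(\eta'_A-1)\Omega(\beta)$ at $x=1$, which is (8).

## Appendix C: Fusion

Take $A=(\alpha,\beta)$ and $B=(\beta,\zeta)$, so that $a=0$ for $R_{AB}$. The kernel $\mathcal S$ of $aR_{AB}$ is the eight-dimensional space with an even number of $\psi$-particles. Let $\mathcal Q$ be the quotient of the two-site space by $\mathcal S$. The same construction applies to the pair $(\bar B,\bar A)$.

By the Yang-Baxter equation and (4), every factor in (6) respects these kernels. Therefore
$$c_{A\bar B}\,t_At_B=s_{\mathcal S}+s_{\mathcal Q},$$
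where the two terms are the supertraces over $\mathcal S$ and $\mathcal Q$.

We compare this pair with its *partner* $(\alpha,-\beta),(-\beta,\zeta)$. We choose the square roots so that $\beta/(x_Ax_B)$ is the same for both pairs. We write $f_1\doteq f_2$ if $f_1/f_2$ is unchanged on passing to the partner.

**The modules agree.** Identify the modes $\chi_\nu,\psi_\nu$ of the two pairs. This is a rotation of determinant one, so it fixes the states with $N_1,N_2\in\{0,2\}$. The quantities $M_\nu$, $Q^\pm_\nu$, $\kappa_\nu$ and $\epsilon$ are the same for both pairs.

In (A.1), the second term acts within $\mathcal S$ or $\mathcal Q$ only through the elements of $D$ between $\chi_2$ and $\psi_2$. By (A.2), its coefficient is
$$\frac{\lambda_{1A}\lambda_{1B}\lambda_{2A}\lambda_{2B}\,(\epsilon e^++e^-)}{\alpha\zeta M_2\sqrt{M_1}}=\frac{\beta}{x_Ax_B}\cdot\frac{(\alpha-\zeta)(\epsilon\alpha-\zeta)}{\alpha\zeta M_2\sqrt{M_1}}.$$
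This is nonzero and unchanged on passing to the partner. The other generators follow from the symmetries of appendix A. So all generators act identically on $\mathcal S$ for the pair and its partner, and likewise on $\mathcal Q$.

**The modules are irreducible.** Each of $\mathcal S$ and $\mathcal Q$ is the Fock space of $\chi_1,\chi_2$ times $\mathbb C^2$. On it, $S_2^\pm$ is a sum of two terms. One is a multiple of $\chi_2^\pm(\kappa_1^{\pm1}-1)$. The other flips both $\mathbb C^2$ and the occupation of $\chi_1$, in opposite directions for the two signs.

The operators $Q_1^\pm$ generate all matrices on the mode $\chi_1$, and so they separate these two terms. Hence $Q_1^\pm$ and $S_2^\pm$ generate the full matrix algebra. The same holds for $Q_2^\pm$ and $S_1^\pm$ on a single site. Neither statement is affected if the $S$'s are multiplied by invertible diagonal operators.

As $\beta\to\infty$, the auxiliary parts of $Q_1$ and $S_2$ grow like $\beta^{1/2}$, while those of $Q_2$ and $S_1$ decay. Thus, for generic $\beta$, both $\mathcal S$ and $\mathcal Q$ are irreducible under either set of boundary generators. Their products with a chain site are irreducible under the bulk generators.

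By Schur's lemma, on $\mathcal S$ and on $\mathcal Q$ each of $R_{Aj}R_{Bj}$, $R_{\bar Bj}R_{\bar Aj}$, $K_{AB}$ and $K^+_{AB}$ changes only by a scalar on passing to the partner. One matrix element determines each scalar.

**The scalars.** We denote extremal states by $(N_1,N_2)$. The states $(0,0)$ and $(2,2)$ belong to $\mathcal S$, while $(0,2)$ and $(2,0)$ belong to $\mathcal Q$.

On $\mathcal S$ the bulk scalars are 1, as the vacuum shows. On $\mathcal Q$ we put every site in the state $|01\rangle$, where $R=\epsilon b/a$. The two rows together contribute
$$\prod_j\frac{(\theta_j/q-\beta)(q\theta_j-1/\beta)}{(q\theta_j-\beta)(\theta_j/q-1/\beta)}\doteq\frac1{F(\beta)}.$$

For the boundaries we need two diagonal elements, which follow from (2):
$$\langle01,10|R_{AC}|01,10\rangle=e\,\frac{x_C^++x_A^-}{a},\qquad \langle11,00|R_{AC}^{-1}|11,00\rangle=e\,\frac{x_C^++x_A^-}{b}.$$
For $C=\bar B$ we have $a=1/\zeta-\beta$, $b=1/\beta-\alpha$ and $e\doteq1$. Each of the following matrix elements is a single product of three factors:

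| operator | element | value up to $\doteq$ |
|---|---|---|
| $K_{AB}$ on $\mathcal S$ | $(0,0)\to(0,0)$ | $(\xi\beta^2-1)(\xi\zeta^2-1)/(x_Ax_B)\doteq1/\beta$ |
| $K^+_{AB}$ on $\mathcal S$ | $(0,0)\to(2,2)$ | $v(x_A)v(x_B)\,(1/\zeta+\beta)/b\doteq1$ |
| $K_{AB}$ on $\mathcal Q$ | $(0,2)\to(2,0)$ | $v(x_A)v(x_B)\,(1/\zeta+\beta)/a\doteq(1-\alpha\beta)(1+\beta\zeta)/\beta$ |
| $K^+_{AB}$ on $\mathcal Q$ | $(0,2)\to(0,2)$ | $(\eta_A'/x_A-x_A)(\eta_B'/x_B-x_B)\,a/b\doteq(1-\beta\zeta)/(1-\alpha\beta)$ |

In both blocks the product of the two boundary scalars is $\doteq1/\beta$. Hence $x_Ax_B\,s_{\mathcal S}$ and $x_Ax_BF(\beta)\,s_{\mathcal Q}$ are unchanged on passing to the partner.

For generic parameters, neither supertrace has a pole at a zero of $\Omega$. At such a zero $F(\beta)=F(-\beta)$, so $c_{A\bar B}\,x_At_A\,x_Bt_B$ takes the same value for the pair and its partner. By (5),
$$c_{A\bar B}\doteq\frac{(1+\alpha\beta)(1+\beta\zeta)}{(1-\alpha\beta)(1-\beta\zeta)}.$$
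By the definition of $\Theta$, we also have $x_At_A=(\alpha\beta-1)\,u(\alpha)\,\Theta(\alpha,\beta)/F(\beta)$. Since $u(\beta)$ is odd, we arrive at
$$(1+\alpha\beta)(1+\beta\zeta)\,\Theta(\alpha,\beta)\Theta(\beta,\zeta)+(1-\alpha\beta)(1-\beta\zeta)\,\Theta(\alpha,-\beta)\Theta(-\beta,\zeta)=0 .$$
Taking $\beta=\omega$, $\alpha=q^2\omega$ and $\zeta=\pm\omega/q^2$, and using (7), gives the first row of (11). The choice $\beta=-\omega$ gives the second row.
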